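\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the genericity of mode-locking]{A short proof of the genericity of mode-locking for forced circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's theorems on forced circle homeomorphisms: mode-locking is open and dense, and any map which is not mode-locked is a limit of maps conjugate to direct products with a rotation. The conjugacy is an explicit maximum of finitely many homeomorphisms, and the base is only required to be uniquely ergodic. We also determine exactly when the angle of the rotation can be taken equal to the fibered rotation number of the original map.
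\end{abstract}

\maketitle

\section{Introduction}

A generic orientation preserving homeomorphism of $\T=\R/\Z$ is \emph{mode-locked}: small perturbations do not change its rotation number. Herman \cite{H2} defined a rotation number for circle homeomorphisms driven by a uniquely ergodic system, and it is natural to ask whether the same genericity holds there. Over an irrational rotation, mode-locking was characterised by Bjerkl\"ov and J\"ager \cite{BJ}, and Wang, Zhou and J\"ager \cite{WZJ} proved its genericity for a generic frequency. Zhang \cite{Z} then answered the question for every strictly ergodic base with a non-periodic factor of finite dimension, as a consequence of a theorem on approximation by linearizable maps. The purpose of this note is to derive both of his results from a single formula.

Throughout, $X$ is a compact metric space and $g:X\to X$ is a homeomorphism with a unique invariant probability measure $\mu$. Nothing else is assumed about $g$.

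\begin{defi}
A homeomorphism $f$ of $X\times\T$ is a \emph{$g$-forced map} if it is induced by a homeomorphism of $X\times\R$ of the form
\[
F(\theta,y)=(g(\theta),F_\theta(y)),\qquad F_\theta(y+1)=F_\theta(y)+1 .
\]
We call $F$ a \emph{lift} of $f$. A \emph{fibered conjugacy} $h$ and its lift $H$ are defined in the same way, with the identity of $X$ in place of $g$.
\end{defi}

We give the space of $g$-forced maps the uniform distance $d_{C^0}$. (Adding the distance between the inverses gives the same topology, and does not affect our statements.) Write $F^n(\theta,y)=(g^n(\theta),(F^n)_\theta(y))$. The \emph{fibered rotation number}
\[
\rho(F)=\lim_{n\to\infty}\frac{(F^n)_\theta(y)-y}{n}
\]
does not depend on $(\theta,y)$, and a change of lift alters it by an element of the group
\[
D=\Big\{\int\varphi\,d\mu \;\Big|\; \varphi\in C^0(X,\Z)\Big\}.
\]
For a constant or a continuous function $\varphi:X\to\R$, we let $F+\varphi$ denote the map $(\theta,y)\mapsto(g(\theta),F_\theta(y)+\varphi(\theta))$. The function $t\mapsto\rho(F+t)$ is non-decreasing. These facts are proved in Section \ref{sec:prelim}. The following terminology is that of \cite{Z}.

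\begin{defi}
A $g$-forced map $f$ with a lift $F$ is
\begin{itemize}
\item \emph{mode-locked} if $\rho(F-t)=\rho(F+t)$ for some $t>0$;
\item \emph{unlocked} if $\rho(F-t)<\rho(F)<\rho(F+t)$ for all $t>0$;
\item \emph{semi-locked} otherwise.
\end{itemize}
\end{defi}

Let $R_\alpha$ be the rotation of $\T$ by $\alpha$.

\begin{thm}\label{thm:lin}
Let $f$ be a $g$-forced map which is not mode-locked, let $F$ be a lift of $f$, and let $\varepsilon>0$. There are a real number $\alpha$ with $|\alpha-\rho(F)|<\varepsilon$ and a fibered conjugacy $h$ such that
\[
f'=h\,(g\times R_\alpha)\,h^{-1}\quad\text{satisfies}\quad d_{C^0}(f',f)<\varepsilon .
\]
If $f$ is unlocked, or if $D$ is dense in $\R$, then one can take $\alpha=\rho(F)$.
\end{thm}

\begin{thm}\label{thm:ml}
The set of mode-locked maps is open and dense in the space of $g$-forced maps.
\end{thm}

These are Theorems 1 and 2 of \cite{Z}, without the hypotheses of minimality and of a non-periodic finite-dimensional factor. One difference has to be pointed out. In the arXiv version of \cite{Z}, to which all our comments refer, Theorem 1 is stated with $\alpha=\rho(F)$ for every $f$ that is not mode-locked. Its proof uses the inequalities $\rho(F-t)<\rho(F)<\rho(F+t)$ for arbitrarily small $t$ (see \cite[(4.1)]{Z}), so it concerns the unlocked case. In the case left out by the last sentence of our Theorem \ref{thm:lin}, that statement is in fact false.

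\begin{prop}\label{prop:sharp}
Suppose that $D$ is not dense in $\R$, and let $f$ be a semi-locked map with a lift $F$. Then $f$ is not a limit of maps of the form $h(g\times R_{\rho(F)})h^{-1}$ with $h$ a fibered conjugacy.
\end{prop}

Semi-locked maps exist over every base, and $D=\Z$ when $X$ is connected; see Remark \ref{rem:ex}. Thus Theorem \ref{thm:lin} gives the conclusion of \cite[Theorem 1]{Z} in every case in which it is true, and in the remaining cases it gives it after an arbitrarily small change of the angle.

Rotations play no special role in our argument, which also yields the following.

\begin{cor}\label{cor:conj}
Let $f$ and $\hat f$ be $g$-forced maps having lifts with the same fibered rotation number. If $f$ is unlocked, then it is a limit of maps $h\hat fh^{-1}$ with $h$ a fibered conjugacy.
\end{cor}

\subsection{Background and further perspective}
The proof in \cite{Z} follows the approach of Avila, Bochi and Damanik \cite{ABD,ABD2} to $\mathrm{SL}(2,\R)$-cocycles. One builds a tower over $X$ and stratifies its base according to the visits of orbits to the boundary. The map is then corrected along long orbit segments, one stratum at a time, with an extension theorem applied at each stage. The finite-dimensional factor serves to keep the number of strata finite. Wang and Zhang \cite{WZ} used the same stratification to prove, under a further assumption on $g$, the density of mode-locking in topologies that control derivatives along the fibers. Our method gives no control on derivatives, and does not recover their result.

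It is much easier to move a conjugate of $f$ close to a rotation than to move a conjugate of a rotation close to $f$. The first problem is solved by averaging the iterates of $F$, as Herman \cite{H1} did on the circle. This does not solve the second, since undoing the conjugacy may magnify the error.

We replace the average by a maximum. Taking a supremum along orbits is an old device. It produces semi-conjugacies of circle actions (see \cite{Gh}) and of forced maps with bounded mean motion (see \cite{JS}), as well as sub-actions in ergodic optimization. The closest relative of our key step that we know is Bousch's bilateral Ma\~n\'e lemma \cite{Bo}, which modifies a real function by a coboundary so that an upper and a lower bound hold simultaneously. Proposition \ref{prop:sandwich} below is a statement of this kind for cocycles of homeomorphisms. None of these results is used in the proofs.

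\subsection{Idea of the proof}
We construct the conjugacy first and obtain the perturbation from it. To find a conjugate $K^{-1}GK$ of a model $G$ within distance $t$ of $F$ is to solve the inequalities
\[
K\circ(F-t)\le G\circ K\le K\circ(F+t).
\]
The solution is the fiberwise maximum
\[
K=\max_{n\ge0}\,\max\big\{\,G^{-n}\circ(F-t)^n,\; G^{n}\circ(F+t)^{-n}\,\big\}.
\]
The inequalities follow by shifting the index. If $\rho(F-t)<\rho(G)<\rho(F+t)$, both families drift uniformly to $-\infty$. So only finitely many terms matter, and $K$ is a homeomorphism. This is carried out in Section \ref{sec:pert}. In Section \ref{sec:main} we take for $G$ a rotation to get Theorem \ref{thm:lin}, and a mode-locked product to get Theorem \ref{thm:ml}.

\smallskip
\noindent\textbf{Notation.} For $k\in\Z$, let $\G_k$ be the set of homeomorphisms of $X\times\R$ of the form $P(\theta,y)=(g^k(\theta),P_\theta(y))$ with $P_\theta(y+1)=P_\theta(y)+1$. Each $P_\theta$ is then an increasing homeomorphism of $\R$. The lifts of $g$-forced maps form $\G_1$, and the lifts of fibered conjugacies form $\G_0$. Products denote compositions. For $P,Q\in\G_k$ we set $\|P-Q\|=\sup_{\theta,y}|P_\theta(y)-Q_\theta(y)|$, and we write $P\le Q$ if $P_\theta(y)\le Q_\theta(y)$ for all $(\theta,y)$. This order is preserved by composition, on either side, with an element of any $\G_l$.

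\section{Preliminary}\label{sec:prelim}

The two lemmas of this section are standard (see \cite[Section 5]{H2} for the first). We prove them to keep the note self-contained.

\begin{lemma}\label{lem:rho}
For each $F\in\G_1$ there is a number $\rho(F)$ such that
\begin{equation}\label{eq:unif}
(F^n)_\theta(y)-y=n\rho(F)+o(|n|)\quad\text{as } n\to\pm\infty,\ \text{uniformly in }(\theta,y).
\end{equation}
The function $\rho$ is non-decreasing, continuous, and invariant under conjugation by $\G_0$.
\end{lemma}

\begin{proof}
Let $f$ be the map induced by $F$, and regard $u_n(\theta,y)=(F^n)_\theta(y)-y$ as a continuous function on $X\times\T$. For $n\ge1$ it is the $n$-th Birkhoff sum of $u_1$ under $f$, and $|u_n(\theta,y)-u_n(\theta,0)|\le1$ by monotonicity of $(F^n)_\theta$. Any $f$-invariant probability measure $\nu$ projects to $\mu$, so
\begin{equation}\label{eq:mean}
\Big|\int u_1\,d\nu-\frac1n\int (F^n)_\theta(0)\,d\mu(\theta)\Big|\le\frac1n\qquad(n\ge1).
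\end{equation}
Hence $\int u_1\,d\nu$ has the same value $\rho(F)$ for all $\nu$. If $u_n/n$ did not tend uniformly to $\rho(F)$, a weak limit of the empirical measures of offending orbit segments would be an invariant measure with a different integral. This proves \eqref{eq:unif} for $n\to+\infty$, and $u_{-n}=-u_n\circ f^{-n}$ gives the other case.

If $F\le F'$ then $F^n\le F'^n$ for $n\ge 1$, so $\rho(F)\le\rho(F')$. By \eqref{eq:mean}, $\rho$ is a uniform limit of continuous functions of $F$. Finally, $\rho$ is invariant under conjugation because $\|K-\Id\|<\infty$ for $K\in\G_0$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $f$ be a $g$-forced map with a lift $F$.
\begin{enumerate}
\item The lifts of $f$ are the maps $F+\varphi$ with $\varphi\in C^0(X,\Z)$, and for these $\rho(F+\varphi)=\rho(F)+\int\varphi\,d\mu$.
\item A $g$-forced map $f'$ with $d_{C^0}(f',f)<1/2$ has a lift $F'$ with $\|F'-F\|=d_{C^0}(f',f)$.
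\item Whether $f$ is mode-locked, semi-locked or unlocked does not depend on the lift, and is unchanged by fibered conjugacies.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two lifts differ by a continuous integer-valued function, which is constant on each fiber. The $n$-th iterates of $F+\varphi$ and $F$ differ by the $n$-th Birkhoff sum of $\varphi$, and the formula follows by unique ergodicity.

(2) Add to $F_\theta(y)$ the representative in $(-1/2,1/2)$ of $f'_\theta(y)-f_\theta(y)\in\T$.

(3) Independence of the lift follows from (1) applied to $F\pm t$. Let $G=KFK^{-1}$ with $K\in\G_0$, and let $t>0$. By uniform continuity of $K$, there is $s>0$ such that
\[
G-t\le K(F-s)K^{-1}\le G\le K(F+s)K^{-1}\le G+t .
\]
So $\rho(G+t)=\rho(G)$ implies $\rho(F+s)=\rho(F)$, and likewise with minus signs. Exchanging the roles of $F$ and $G$ completes the proof.
\end{proof}

\section{A perturbation lemma}\label{sec:pert}

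\begin{prop}\label{prop:sandwich}
Let $A,B,G\in\G_1$ satisfy $A\le B$ and $\rho(A)<\rho(G)<\rho(B)$. Then there is $K\in\G_0$ such that
\[
A\le K^{-1}GK\le B .
\]
\end{prop}

\begin{proof}
Define elements of $\G_0$ by
\[
K_n=G^{-n}A^n\quad(n\ge0),\qquad K_n=G^{-n}B^n\quad(n\le0).
\]
Then $GK_{n+1}$ equals $K_nA$ if $n\ge0$, and equals $K_nB$ if $n<0$. Since $A\le B$, in both cases
\begin{equation}\label{eq:shift}
K_nA\le GK_{n+1}\le K_nB .
\end{equation}
By \eqref{eq:unif}, uniformly in $(\theta,y)$,
\[
(K_n)_\theta(y)-y=
\begin{cases}
n(\rho(A)-\rho(G))+o(|n|), & n\to+\infty,\\
n(\rho(B)-\rho(G))+o(|n|), & n\to-\infty.
\end{cases}
\]
Both expressions tend to $-\infty$. So there is $N$ such that $K_n\le\Id=K_0$ for $|n|>N$, and we may define $K(\theta,y)=(\theta,K_\theta(y))$ by
\[
K_\theta(y)=\max_{n\in\Z}\,(K_n)_\theta(y)=\max_{|n|\le N}(K_n)_\theta(y).
\]
A maximum of finitely many increasing homeomorphisms of $\R$ is an increasing homeomorphism, whose inverse is the minimum of their inverses. Thus $K$ and $K^{-1}$ are continuous on $X\times\R$, and $K\in\G_0$.

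Take the maximum over $n\in\Z$ in \eqref{eq:shift}. As the fiber maps of $G$ are increasing, we obtain $KA\le GK\le KB$. It remains to compose with $K^{-1}$ on the left.
\end{proof}

\section{Proof of the main results}\label{sec:main}

Let $f$ be a $g$-forced map which is not mode-locked, let $F$ be a lift of $f$, and let $0<t<\varepsilon$. The open interval
\[
J=\big(\rho(F-t),\,\rho(F+t)\big)
\]
is non-empty, and its closure contains $\rho(F)$. Proposition \ref{prop:sandwich}, with $A=F-t$, $B=F+t$ and $H=K^{-1}$, shows that
\begin{equation}\label{eq:key}
\begin{gathered}
\text{for each $G\in\G_1$ with $\rho(G)\in J$,}\\
\text{there is $H\in\G_0$ with $\|HGH^{-1}-F\|\le t<\varepsilon$.}
\end{gathered}
\end{equation}
Only the choice of $G$ is left.

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Choose $\alpha\in J$ with $|\alpha-\rho(F)|<\varepsilon$, apply \eqref{eq:key} to $G(\theta,y)=(g(\theta),y+\alpha)$, and let $h$ be the map induced by $H$. This proves the first assertion. If $f$ is unlocked, then $\rho(F)\in J$ and we may choose $\alpha=\rho(F)$.

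If $D$ is dense, choose $\varphi\in C^0(X,\Z)$ with $\rho(F)+\int\varphi\,d\mu\in J$, and apply \eqref{eq:key} to
\[
G(\theta,y)=(g(\theta),\,y+\rho(F)+\varphi(\theta)).
\]
This is a lift of $g\times R_{\rho(F)}$, and $\rho(G)\in J$ by Lemma \ref{lem:basic}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Since $\rho(F)\in J$, we can apply \eqref{eq:key} to the given lift of $\hat f$, for every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ml}]
For density, let $f$ and $J$ be as above. Choose a rational number $p/q\in J$ with $q\ge1$, and put
\[
G(\theta,y)=(g(\theta),Q(y)),\qquad Q(y)=y+\frac pq+\frac{\sin(2\pi qy)}{4\pi q}.
\]
The map $Q$ is an increasing homeomorphism commuting with the translation by $1/q$. For $|s|\le1/(4\pi q)$ there is a point $y$ with $Q(y)+s=y+p/q$, and so $\rho(G+s)=p/q$. Thus $G$ lifts a mode-locked map, and $\rho(G)\in J$. By \eqref{eq:key} and Lemma \ref{lem:basic}(3), there is a mode-locked map within distance $\varepsilon$ of $f$.

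For openness, let now $f$ be mode-locked, with $\rho(F-t)=\rho(F+t)$ for some $0<t<1$. If $d_{C^0}(f',f)<t/2$, the lift $F'$ given by Lemma \ref{lem:basic}(2) satisfies
\[
F-t\le F'-t/2\le F'+t/2\le F+t .
\]
Hence $\rho(F'-t/2)=\rho(F'+t/2)$, and $f'$ is mode-locked.
\end{proof}

The theorems are now proved. We end by showing that the last sentence of Theorem \ref{thm:lin} cannot be improved.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The group $D$ contains $\Z$ and is not dense, so $D=\frac1m\Z$ for some integer $m\ge1$. Assume that $\rho(F-t)=\rho(F)$ for some $t>0$; the case $\rho(F+t)=\rho(F)$ is symmetric.

Suppose that $f'=h(g\times R_{\rho(F)})h^{-1}$ is sufficiently close to $f$. By Lemma \ref{lem:basic}(2) and the continuity of $\rho$, it has a lift $F'$ with
\[
\|F'-F\|<t/2\quad\text{and}\quad|\rho(F')-\rho(F)|<1/m .
\]
It also has a lift with fibered rotation number $\rho(F)$, namely the conjugate of $(\theta,y)\mapsto(g(\theta),y+\rho(F))$ by a lift of $h$. So $\rho(F')-\rho(F)\in D$, which forces $\rho(F')=\rho(F)$. From $F-t\le F'-t/2\le F'$ we now get $\rho(F'-t/2)=\rho(F')$. But $g\times R_{\rho(F)}$ is unlocked, and hence so is $f'$ by Lemma \ref{lem:basic}(3). This is a contradiction.
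\end{proof}

\begin{rema}\label{rem:ex}
Over any base, the map
\[
F(\theta,y)=\Big(g(\theta),\;y+\frac{1-\cos 2\pi y}{4\pi}\Big)
\]
lifts a semi-locked map. Indeed, for $-1/(2\pi)\le s\le0$ the fiber map of $F+s$ has a fixed point, so $\rho(F+s)=0$, while $\rho(F+s)\ge s$ for $s>0$. If $X$ is connected, then $D=\Z$ and Proposition \ref{prop:sharp} applies. In particular, it applies when $g$ is an irrational rotation of the circle.

More generally, when $g$ is minimal, $D$ is dense if and only if $X$ has infinitely many connected components. If there are $m<\infty$ components, then $g$ permutes them cyclically and $D=\frac1m\Z$. If there are infinitely many, then $X$ can be split into arbitrarily many non-empty clopen sets. These have positive measure, so $D$ has arbitrarily small positive elements.
\end{rema}

\end{document}
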